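# A short proof of the conservation property of Liouville torus actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zung's fundamental conservation property says that a geometric structure preserved by an integrable system is also preserved by its Liouville torus action. We give one short argument that covers tensor fields, subbundles and differential operators. In Liouville coordinates the flow is a shear, so the components of an invariant structure are rational functions of time along each orbit. Since the orbit is recurrent, they are constant. The same idea handles conformally invariant tensors. There we also show by an example that one case of the original statement needs a qualification at the zeros of the tensor.

## 1. Statement and context

All objects are smooth, and $\mathbb T^p=\mathbb R^p/\mathbb Z^p$.

An *integrable system* on a manifold of dimension $p+q$ consists of commuting vector fields $X_1,\dots,X_p$ and common first integrals $F=(F_1,\dots,F_q)$, each family being independent almost everywhere. A *Liouville torus* $N$ is a compact connected component of a level set of $F$ along which the $X_i$ are independent and the $dF_j$ are independent.

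By Liouville's classical theorem, $N$ has a neighbourhood $U=\mathbb T^p\times B$, where $B\subset\mathbb R^q$ is a ball, with coordinates $(\theta,z)$ in which $F=F(z)$ and

$$
X_i=\sum_{j=1}^p a_{ij}(z)\,\partial_{\theta_j},\qquad \det\big(a_{ij}(z)\big)\neq0. \tag{1}
$$

The *Liouville torus action* is translation in $\theta$. Liouville's theorem is needed to define this action, and it says nothing about invariant structures. For completeness, its proof is recalled in the appendix.

Throughout, $\mathcal X$ is one of the following two sets of vector fields.

* **(A)** $\mathcal X=\{X_1,\dots,X_p\}$.
* **(B)** $\mathcal X=\{X_1\}$, where $X_1$ is *completely irrational*: for a dense set of $z\in B$, its orbits on $\mathbb T^p\times\{z\}$ are dense in that torus.

A *natural bundle* is a bundle built from $TU$, $T^*U$ and the trivial line bundle by direct sums and tensor products. A vector field *preserves* an object if its flow does.

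**Theorem 1 (conservation property).** *Let $S$ be a tensor field, a subbundle of a natural bundle, or a linear differential operator on $U$. If every $X\in\mathcal X$ preserves $S$, then the Liouville torus action preserves $S$.*

The tensor case is the main theorem of Zung's paper [Z3] (Theorem 2.2 for (A), and its stronger form, Theorem 2.4, for (B)). The subbundle case, which includes contact and Dirac structures, is Theorem 2.6 there. The operator case is Theorem 2.8 there, and is due to Zung and Thien [ZT]. The remaining variant, Theorem 2.5 on conformal invariance, is treated in Section 3.

### Previous proofs

The only proof I know at this generality is Zung's. Its tensor part appears in [Z1], [Z2] and [Z3], and recent work such as [J] quotes the result from [Z3]. It has four parts.

1. For a tensor, subtract its torus average, filter the tensors by the number of factors $\partial_z$ and $d\theta$, and show by descending induction that the difference vanishes.
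2. For a conformally invariant tensor, use a top coefficient in this filtration to solve a cohomological equation, and rescale to an invariant tensor.
3. For a subbundle, pass to its top exterior power, and to a double cover if necessary, and apply part 2.
4. For a differential operator, run the filtration argument again [ZT].

Earlier, Bogoyavlenskij [B1, B2] classified the invariant Poisson structures, and the invariant tensors of order at most three, of nondegenerate Liouville-integrable Hamiltonian systems. I credit to that work the idea of playing polynomial growth in time against boundedness on a compact torus. Playing recurrence against unipotent dynamics on a projective space is familiar from the proofs of the Borel density theorem by Furstenberg [F] and Dani [D]. No result of these papers is used below.

The formal analogue at an equilibrium ([Z3, Theorem 6.1] and [JRZ]) concerns a different torus action and is not considered here.

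### What is new

The contribution is a direct proof of all of Theorem 1 at once. It needs no averaging, filtration, induction, cohomological equation, exterior power or covering, and no case is reduced to another. The counterexample in Section 3 also appears to be new.

## 2. Proof of Theorem 1

The coordinate frame identifies each natural bundle with some $U\times\mathbb R^d$, and we give $\mathbb R^d$ its standard inner product. By the *components* of $S$ we mean:

* for a tensor field, its usual components;
* for a subbundle, the entries of the orthogonal projection of $\mathbb R^d$ onto its fibre;
* for an operator $\sum_\alpha c_\alpha\partial^\alpha$, the coefficients $c_\alpha$.

These are continuous functions on $U$ which determine $S$. Translations preserve the coordinate frame, so we must show that the components do not depend on $\theta$.

Fix $X=a(z)\cdot\partial_\theta\in\mathcal X$ and a point $x=(\theta,z)$. The flow of $X$ and its Jacobian are

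$$
\varphi_t(\theta,z)=(\theta+t\,a(z),\,z),\qquad
J(t)=\begin{pmatrix}I&t\,Da(z)\\0&I\end{pmatrix}.
$$

The flow acts on vectors by $J(t)$ and on covectors by $J(-t)^{\mathsf T}$. So in any natural bundle it carries the fibre at $x$ to the fibre at $\varphi_tx$ by an invertible matrix $R(t)$ that is **polynomial in $t$**.

**Step 1. For each component $c$ of $S$, the function $t\mapsto c(\varphi_tx)$ is rational.**

*Tensors.* Invariance says that $S(\varphi_tx)=R(t)S(x)$, which is a polynomial.

*Subbundles.* Let the columns of a matrix $W$ be a basis of the fibre at $x$. By invariance, the columns of $W_t=R(t)W$ are a basis of the fibre at $\varphi_tx$. The orthogonal projection onto that fibre is $W_t(W_t^{\mathsf T}W_t)^{-1}W_t^{\mathsf T}$, which is rational.

*Operators.* Let $u(y)=(y-\varphi_tx)^\alpha$ be the coordinate monomial centred at $\varphi_tx$, defined near that point. By invariance,

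$$
\alpha!\,c_\alpha(\varphi_tx)=(Su)(\varphi_tx)=S(u\circ\varphi_t)(x).
$$

This is a polynomial in $t$, because near $x$ we have

$$
(u\circ\varphi_t)(\theta',z')=\big(\theta'-\theta+t(a(z')-a(z)),\ z'-z\big)^\alpha .
$$

**Step 2. Each component is constant on the orbit of $x$.**

For tensors and operators this is immediate: the orbit lies in a compact torus, and a bounded polynomial is constant. In general, a rational function has a finite or infinite limit at $+\infty$, and the following lemma applies.

**Lemma.** *Let $c$ be a real function, continuous on a set containing the orbit of $x$. If $c(\varphi_tx)$ has a limit $\ell\in[-\infty,+\infty]$ as $t\to+\infty$, then $c$ is constant on that orbit.*

*Proof.* By compactness, choose integers $k_1<k_2<\cdots$ such that $k_na(z)$ converges in $\mathbb T^p$. Then $t_n=k_{2n}-k_n\to+\infty$ and $t_na(z)\to0$ in $\mathbb T^p$. Hence $c(\varphi_sx)=\lim_n c(\varphi_{s+t_n}x)=\ell$ for every $s$. $\square$

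**Step 3. Each component is independent of $\theta$.**

By Step 2, each component is invariant under the flow of every $X\in\mathcal X$. In case (A), these flows together act transitively on each torus, by (1). In case (B), continuity shows that the component is constant on each torus with dense orbits, and then on every torus, since those tori are dense. This proves Theorem 1. $\blacksquare$

Steps 1 and 2 use neither (A) nor (B). They show that the components of any such structure preserved by a field $a(z)\cdot\partial_\theta$ are first integrals of that field, whatever its resonances. They also require only continuity of the components.

## 3. Conformal invariance

A vector field $X$ *conformally preserves* a tensor field $G$ if $\mathcal L_XG=fG$ for a smooth function $f$.

**Theorem 2.** *Suppose that every $X\in\mathcal X$ conformally preserves $G$. Then*

$$
\mathcal L_{\partial_{\theta_j}}G=g_jG\quad\text{on }U\qquad(j=1,\dots,p),
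$$

*for functions $g_j$ that are smooth wherever $G\ne0$. In case (A), the $g_j$ can be chosen smooth on all of $U$.*

*Proof.* Keep the notation of Section 2. Integrating $\mathcal L_XG=fG$ gives

$$
G(\varphi_tx)=\lambda(t)\,R(t)G(x),\qquad \lambda(t)=\exp\int_0^t f(\varphi_sx)\,ds>0 .
$$

In particular, the zero set of $G$ is invariant under the flow.

Suppose $G(x)\ne0$. Along the orbit of $x$, the unit vector $G/|G|$ is the direction of the polynomial $R(t)G(x)$. As $t\to+\infty$, it converges to the direction of the leading coefficient. By the Lemma it is constant, so $R(t)G(x)$ is always a multiple of $G(x)$. Since $R$ is a one-parameter group, the multiple is $e^{\kappa t}$ for some real $\kappa$. Since $R$ is polynomial, $\kappa=0$. Therefore

$$
G(\varphi_tx)=\lambda(t)\,G(x). \tag{2}
$$

This also holds when $G(x)=0$. Note that $\mathcal L_{\partial_{\theta_j}}$ simply differentiates components.

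*Case (A).* Write $\mathcal L_{X_i}G=f_iG$. Differentiating (2) at $t=0$ gives $\sum_j a_{ij}\,\partial_{\theta_j}G=f_iG$. Take $g_j=\sum_i b_{ji}f_i$, where $(b_{ji})$ is the inverse of the matrix $(a_{ij})$.

*Case (B).* On a torus with dense orbits, (2) shows that either $G$ vanishes identically, or it vanishes nowhere and $G/|G|$ is constant. Either way,

$$
|G(\theta',z)|\,G(\theta,z)=|G(\theta,z)|\,G(\theta',z)\qquad\text{for all }\theta,\theta'.
$$

By continuity this holds for every $z$. So on each torus $G=|G|\,e$ for a constant unit vector $e$.

Where $G\ne0$, take $g_j=\partial_{\theta_j}\log|G|$. At a zero of $G$, the function $|G|=\langle G,e\rangle$ is smooth on the torus through that point and attains its minimum there. So $\partial_{\theta_j}G=0$ at that point, and we take $g_j=0$. $\blacksquare$

This gives [Z3, Theorem 2.5] with smooth factors in case (A) for every $G$, and in case (B) for every nowhere vanishing $G$. The application to subbundles in [Z3] involves only nowhere vanishing tensors. The statement in [Z3] does not exclude zeros in case (B), but smooth factors need not exist then.

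**Example.** On $\mathbb T^2\times(-1,1)$, take

$$
X_1=\partial_{\theta_1}+b(z)\,\partial_{\theta_2},\qquad X_2=\partial_{\theta_2},\qquad F=z,
$$

where $b(z)=e^{-1/z^2}$ and $b(0)=0$. The number $b(z)$ is irrational for all but countably many $z$, so $X_1$ is completely irrational. Let $G$ be the function

$$
G=z^2+\sin^2(\pi\theta_2).
$$

Then $X_1G=fG$, where $f=\pi\, b(z)\sin(2\pi\theta_2)/G$ for $z\neq0$, and $f=0$ for $z=0$. Since $G\ge z^2$, each partial derivative of $f$ on $\{z\ne0\}$ is $O(|z|^{-k}e^{-1/z^2})$ for some $k$, uniformly in $\theta$. Hence $f$ is smooth, and $X_1$ conformally preserves $G$.

However, on the torus $z=0$ the quotient $\partial_{\theta_2}G/G=2\pi\cot(\pi\theta_2)$ is unbounded. Even the zero set $\{z=0,\ \theta_2=0\}$ of $G$ fails to be invariant under the torus action. So the qualification about zeros in Theorem 2 cannot be removed. The one-form $G\,dz$ gives an example of positive order.

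## 4. Action–angle variables

The main application in [Z3] now has a short self-contained proof. The deduction below is essentially Zung's.

**Corollary (Arnold–Liouville–Mineur).** *Let $F_1,\dots,F_n$ be Poisson-commuting functions on a symplectic manifold $(M^{2n},\omega)$. Let $N$ be a compact connected component of a level set, along which the $dF_i$ are independent. Then near $N$ there are coordinates $(\vartheta,I)$, with $\vartheta\in\mathbb T^n$, in which $\omega=\sum_j dI_j\wedge d\vartheta_j$ and $F=F(I)$.*

*Proof.* The Hamiltonian vector fields $X_i$ of the $F_i$, together with $F$, form an integrable system near $N$. They preserve $\omega$ and satisfy $\omega(X_i,X_j)=0$. By (1), $\omega$ has no terms $d\theta_i\wedge d\theta_j$. By Theorem 1, its components depend only on $z$. Thus

$$
\omega=\sum_j\alpha_j\wedge d\theta_j+\beta,
$$

where the $\alpha_j$ and $\beta$ are forms on the ball $B$. They are closed because $\omega$ is closed, and so they are exact.

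Write $\alpha_j=dI_j$. Since $\iota_{\partial_{\theta_j}}\omega=-dI_j$ and $\omega$ is nondegenerate, the $I_j$ are coordinates on a smaller ball. There we can write $\beta=d\big(\sum_j h_j(I)\,dI_j\big)$. Then $\omega=\sum_j dI_j\wedge d(\theta_j-h_j)$, and we put $\vartheta_j=\theta_j-h_j$. $\blacksquare$

## Appendix: Liouville coordinates

This is the standard argument. We use twice the elementary fact that a local diffeomorphism which is injective on a compact set is injective on a neighbourhood of it.

Assume $F(N)=0$, and let $r$ be a tubular retraction onto $N$. The map $(r,F)$ is a local diffeomorphism near $N$ and is injective on $N$. It therefore identifies a neighbourhood $U$ of $N$ with $N\times B$, with $z=F$. Shrink $B$ so that the $X_i$ are independent on $U$.

The $X_i$ commute and are tangent to the compact fibres $N\times\{z\}$, so they generate an action $\Phi$ of $\mathbb R^p$ on $U$. Its orbits are open in the connected fibres, and hence equal to them. Choose a smooth section $\sigma:B\to U$. Then

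$$
\Psi(s,z)=\Phi_s(\sigma(z))
$$

is a surjective local diffeomorphism $\mathbb R^p\times B\to U$.

The stabilizer of $\sigma(0)$ is discrete with compact quotient, so it is a lattice. Choose a basis of it. By the inverse function theorem applied to $\Psi$, and after shrinking $B$, this basis extends to smooth, linearly independent vectors $\gamma_1(z),\dots,\gamma_p(z)$ with $\Psi(\gamma_j(z),z)=\sigma(z)$. Let $\gamma(z)$ be the matrix with these columns. Then

$$
(\theta,z)\longmapsto\Psi(\gamma(z)\theta,z)
$$

is a well-defined surjective local diffeomorphism $\mathbb T^p\times B\to U$. It is injective on $\mathbb T^p\times\{0\}$, so it is a diffeomorphism after $B$ is shrunk once more. In these coordinates $\Phi_s$ translates $\theta$ by $\gamma(z)^{-1}s$, which gives (1). $\blacksquare$

## References

[B1] O. I. Bogoyavlenskij, *Theory of tensor invariants of integrable Hamiltonian systems. I. Incompatible Poisson structures*, Comm. Math. Phys. 180 (1996), 529–586.

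[B2] O. I. Bogoyavlenskij, *Canonical forms for the invariant tensors and A-B-C-cohomologies of integrable Hamiltonian systems*, Sb. Math. 189 (1998), 315–357.

[D] S. G. Dani, *A simple proof of Borel's density theorem*, Math. Z. 174 (1980), 81–94.

[F] H. Furstenberg, *A note on Borel's density theorem*, Proc. Amer. Math. Soc. 55 (1976), 209–212.

[J] B. Jovanović, *Contact line bundles, foliations, and integrability*, arXiv:2502.02935.

[JRZ] K. Jiang, T. S. Ratiu and N. T. Zung, *Local normal forms of dynamical systems with a singular underlying geometric structure*, arXiv:1904.09784.

[Z1] N. T. Zung, *Action-angle variables on Dirac manifolds*, arXiv:1204.3865.

[Z2] N. T. Zung, *Geometry of integrable non-Hamiltonian systems*, arXiv:1407.4494.

[Z3] N. T. Zung, *A conceptual approach to the problem of action-angle variables*, Arch. Ration. Mech. Anal. 229 (2018), 789–833; arXiv:1706.08859.

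[ZT] N. T. Zung and N. T. Thien, *Reduction and integrability of stochastic dynamical systems*, arXiv:1410.5492.
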